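# Chasing with General Switching Costs: A Characterization and Polynomial Competitive Ratios

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online optimization in $\mathbb R^d$ when a change of decision costs $\psi(\|x_t-x_{t-1}\|)$ for an arbitrary nondecreasing function $\psi$. The known guarantees for chasing general convex bodies and functions require $\psi$ to be linear. We determine exactly which $\psi$ admit a competitive ratio independent of the time horizon: two explicit parameters, $\kappa(\psi)$ and $\sigma(\psi)$, must be finite. In that case we give a randomized algorithm whose ratio is polynomial in $d$, $\kappa$ and $\sigma$, and in Euclidean space we show that polynomial dependence on each is necessary. The algorithm also handles non-convex hitting costs with economies of scale, such as sums of fractional powers of convex functions. Finally, we show that randomization, which gives no advantage under linear switching costs, becomes essential. For $\psi(t)=t^p$ with any $0<p<1$, every deterministic algorithm has ratio at least $2^{(1-p)(d-1)}$.

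## 1 Introduction

In convex function chasing (CFC), a player observes a cost function, chooses a point of $\mathbb R^d$, and pays the value of the function there plus the distance moved. This paper studies *chasing with general switching costs* (CGS), in which a move of length $t$ costs $\psi(t)$ and the cost functions need not be convex.

Our starting point is the online conversion problem of Lechowicz et al. [12], which models carbon-aware scheduling by combining one-dimensional CFC with a deadline. That work asks for extensions to many dimensions and to other metrics, and later papers treat $\ell_1$ spaces [13] and networks of sites [14]. These models charge for an adjustment in proportion to its size. In the systems they describe, however, one large reconfiguration may cost much less, or much more, than many small ones. We ask what this does to the underlying chasing problem, leaving the deadline aside.

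CGS draws on two lines of work. The first allows *arbitrary convex costs* and requires the switching cost to be a norm. Friedman and Linial [10] conjectured that a finite ratio is possible in every dimension, and Bubeck, Lee, Li and Sellke [7] proved the bound $2^{O(d)}$. Argue et al. [1] and Sellke [17] improved this to $O(d)$, which Christianson [8] recently showed to be tight in every norm. The second line allows *nonlinear switching costs or non-convex hitting costs*, but requires each hitting cost to grow at a prescribed rate away from its minimizer [11, 15, 16, 18]. This excludes flat directions and general convex constraints. One can also discretize space and use an algorithm for metrical task systems [4, 6], but the ratio then grows with the precision required.

Lin, Goel and Wierman [15] ask for general conditions on the two kinds of cost under which competitive algorithms exist. Without a growth assumption, the basic case of their question is the following.

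> *For which switching costs can arbitrary convex requests be chased, and when is the competitive ratio polynomial in the dimension?*

The $O(d)$-competitive algorithms average over many candidate solutions. Averaging is safe because the total cost of a path is a convex function of the path, and for the same reason randomized algorithms are no better than deterministic ones [17]. Both facts depend on convexity of the switching cost, which raises a second question.

> *Once switching has economies of scale, can a deterministic algorithm still perform well?*

### 1.1 Contributions and Techniques

We answer both questions. The lower bounds use only convex bodies as requests, and the upper bounds allow a larger class of costs.

**Competitive results.** We give a randomized algorithm with ratio $\tilde O(\kappa d^5\sigma^3)$ for convex hitting costs in any norm (Theorem 3.1). Here $\kappa$ measures how much is saved by splitting a move into small steps, and $\sigma$ is the number of times a move must be halved to halve its cost. The bound remains polynomial for *$s$-convex* hitting costs, which can have many local minima. To our knowledge, no horizon-independent ratio was previously known in general dimension even for convex bodies with $\psi(t)=\sqrt t$.

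The algorithm is an induction on the dimension, as in [7], where the induction loses an exponential factor. Ours loses a factor of $1+O(1/d)$ per dimension, plus an additive polynomial. The main step shows that a cheap path can be pushed into a hyperplane by mixing it with a distant cheap path, using a *tiny* weight. Tiny weights are nearly harmless even when costs are concave. Randomization lets us locate the path precisely enough for a tiny weight to suffice.

**Lower bounds.** We show that every randomized algorithm has ratio $\Omega(\kappa+\sigma)$ (Theorem 4.1). This completes the characterization, and in Euclidean space it determines the optimal ratio up to a polynomial (Corollary 4.2). We then prove the deterministic lower bound $2^{(1-p)(d-1)}$ for $\psi(t)=t^p$ (Theorem 4.3). The deterministic ratio is therefore linear in $d$ at $p=1$ and exponential at every $p<1$, while the randomized ratio is polynomial throughout.

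## 2 Problem Formulation and Preliminaries

We first define CGS and its parameters, and then review the earlier ideas that we use.

### 2.1 Problem Formulation

Fix a norm $\|\cdot\|$ on $\mathbb R^d$ and a nondecreasing function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$ and $\psi(t)>0$ for $t>0$. The player starts at $x_0=0$. In round $t$ it sees a lower semicontinuous function $f_t:\mathbb R^d\to[0,\infty]$ and then chooses $x_t$. The offline problem is

$$
\mathrm{OPT}=\inf_{x_1,\dots,x_T}\ \underbrace{\sum_{t=1}^T f_t(x_t)}_{\text{Hitting cost}}+\underbrace{\sum_{t=1}^T\psi(\|x_t-x_{t-1}\|)}_{\text{Switching cost}} .
$$

In *convex body chasing*, each $f_t$ is $0$ on a nonempty closed convex set and $\infty$ elsewhere.

**Assumptions and additional notation.** The switching cost enters our bounds through two numbers.

**Definition 2.1 (Parameters of $\psi$).** Let
$$
\kappa=\sup_{t>0,\ m\in\mathbb N}\frac{\psi(t)}{m\,\psi(t/m)},\qquad
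\sigma=\min\Big\{m\in\mathbb N:\ \psi(2^{-m}t)\le \tfrac12\psi(t)\ \text{ for all } t>0\Big\},
$$
with $\sigma=\infty$ if there is no such $m$.

| $\psi(t)$ for $t>0$ | $\kappa$ | $\sigma$ | Optimal randomized ratio |
|---|---|---|---|
| $t$ | $1$ | $1$ | $\Theta(d)$ [8, 17] |
| $t^p$ or $t+t^p$, $0<p<1$ | $1$ | $\lceil 1/p\rceil$ | at most $\mathrm{poly}(d,1/p)$ |
| $t^p$, $p>1$ | $\infty$ | $1$ | unbounded |
| $1+t$, $\log(1+t)$, $\min\{t,1\}$ | $1$ | $\infty$ | unbounded |

**Definition 2.2 ($s$-convexity).** For $s\in(0,1]$, a function $f\ge0$ is *$s$-convex* if
$$
f((1-\eta)x+\eta y)\le f(x)+\eta^s f(y)\qquad\text{for all }x,y\text{ and }\eta\in(0,1).
$$

This is slightly weaker than Breckner's notion of the same name [5]. Every nonnegative convex function $g$ is $1$-convex, and $g^s$ is $s$-convex. The class is closed under sums and maxima. For example, it contains $\sum_i \|A_ix-b_i\|^s$ restricted to any convex set.

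**Competitive analysis.** An algorithm is *$R$-competitive* if $\mathbb E[\mathrm{ALG}]\le R\cdot\mathrm{OPT}+b$ on every request sequence fixed in advance. Neither $R$ nor $b$ may depend on the sequence or its length. Our upper bounds have $b=0$, and our lower bounds allow any $b$.

### 2.2 Background: Combining Algorithms and Induction on the Dimension

**Combining algorithms.** Blum and Burch [3] use multiplicative weights to follow the best of $N$ online algorithms. The loss is a factor $1+\gamma$, plus an additive term proportional to $(\log N)/\gamma$. We call this procedure Combine and prove the version we need in Lemma A.2. Nesting nearly lossless procedures of this kind is a standard method for metrical task systems on trees [2, 9]. There the ratio grows with the size of the tree, which in our setting would be unbounded.

**Induction on the dimension.** Bubeck et al. [7] work in phases whose radius doubles or halves, and call a lower-dimensional algorithm on an affine subspace. They relate the subspace to the full problem through convex combinations of cheap paths. We borrow this outline. The new ingredients are the tiny mixing weight, the randomized search that makes it available, and an analysis of the phases that loses only a factor $1+O(1/d)$.

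## 3 Competitive Algorithms

We describe a framework with three steps, Zoom, Pin and Rescale, and then state its guarantee. By Lemma A.1 we may assume that the norm is Euclidean, written $|\cdot|$, and that $\psi$ is a concave increasing bijection. Then $D(x,y)=\psi(|x-y|)$ is a metric. We write $B(c,a)$ for its closed ball, which has Euclidean radius $r(a)=\psi^{-1}(a)$.

For an interval $I$ of rounds and a path $z$, let $J_I(z)$ be the hitting cost of $z$ on $I$ plus the cost of its moves between rounds of $I$. For a set $Y$, let $m_Y(I)$ be the infimum of $J_I$ over paths that stay in $Y$.

### 3.1 The Zoom, Pin, Rescale framework

**Intuition and a motivating example.** Take $\psi(t)=t^p$ in the plane, and alternate between two lines of slopes $\pm\tau$ through $(h^*,0)$. A player who keeps its first coordinate at $h$ pays $(2\tau|h-h^*|)^p$ per round. Suppose $h^*$ is equally likely to be $0$ or $1$. Choosing $h=1/2$ costs $2^{1-p}$ times as much as choosing a random endpoint. Averaging thus loses a constant factor, and Theorem 4.3 shows that these factors multiply across dimensions.

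Guessing $h^*$ exactly would require a search through infinitely many scales. But an error of $\eta$ costs only an $\eta^p$ fraction of what a distant position pays. We can therefore stop the search after logarithmically many scales, fix one coordinate, and continue in one dimension fewer.

**Parameters.** Let $q=\max\{\sigma,\lceil1/s\rceil\}$ and set
$$
\varepsilon=\frac1{100d},\quad \alpha=\sqrt\varepsilon,\quad \theta=\frac{\varepsilon\alpha}{32},\quad n=q\ell,\quad \gamma=\frac{\varepsilon}{n+1},
$$
$$
\Lambda=d\ln\frac{3\cdot 8^q}{\alpha},\qquad H=\frac{16\Lambda}{\gamma}+8,\qquad M=2000\,d\,\Big(n+\frac1\theta\Big)H .
$$
Here $\ell$ is the least integer $\ell\ge10$ for which $M\le2^\ell$. Since $M$ is polynomial in $d,q,\ell$, we have $\ell=O(\log(2dq))$.

All procedures below operate in a convex set $X$ of dimension at least one. The distant cheap paths that we mix with are formalized as follows.

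**Definition 3.1 (Witness pair).** A *witness pair at scale $a$* on an interval $I$ consists of two paths in $X$, each with $J_I<\alpha a/32$, whose first points are at $D$-distance more than $a/16$.

**Algorithm 1: $\mathrm{Rescale}(X,x,a)$.** Maintain a center $x\in X$, a scale $a$, and the first round $t_0$ of the current phase. On round $t$, let $I=[t_0,t]$ and $Y=X\cap B(x,a)$.

1. **Expand.** If $m_Y(I)\ge\theta a$, end the phase before round $t$ and double $a$. Start a new phase at round $t$ and repeat the test.
2. **Contract.** Otherwise, if $I$ has no witness pair at scale $a$, choose a path $w$ in $Y$ with $J_I(w)<\theta a$ and play $w_t$. End the phase, set $x\leftarrow w_t$, and halve $a$.
3. **Continue.** Otherwise, play as a copy of $\mathrm{Zoom}_0(x,a)$ started at round $t_0$.

If some $f_t$ is infinite on all of $X$, no guarantee is needed and the algorithm stays at its center from then on.

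For a nonempty convex set $Y$ of $D$-diameter at most $b$, define $\mathrm{Chase}(Y,b)$ as follows. If $Y$ is a single point, play it. Otherwise run $\mathrm{Rescale}(Y,y,4b)$ from any $y\in Y$.

**Algorithm 2: $\mathrm{Zoom}_j(c,a)$, for $0\le j<n$ and $c\in X$.** Let $Y=X\cap B(c,a)$, and fix a maximal subset $\mathcal N\subseteq Y$ whose points are at pairwise $D$-distance more than $a/8$. Split the rounds greedily into blocks, extending a block $I$ for as long as $m_Y(I)<a/8$.

1. A round with $m_Y(\{t\})\ge a/8$ forms its own block. Play a point of $Y$ with $f_t\le2m_Y(\{t\})$.
2. On every other block, run Combine on fresh copies of $\mathrm{Zoom}_{j+1}(c',a/4)$ for $c'\in\mathcal N$.

**Algorithm 3: $\mathrm{Zoom}_n(c,a)=\mathrm{Pin}(c,a)$.** Fix an $\alpha$-net of size at most $(3/\alpha)^d$ for the unit vectors parallel to $X$. For each $v$ in the net, let
$$
X_v=\{x\in X\cap B(c,4a):\ \langle v,x-c\rangle=r(a)\}.
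$$
Run Combine on the algorithms $\mathrm{Chase}(X_v,8a)$ with $X_v\neq\emptyset$. If there are none, play $c$.

Each $X_v$ has smaller dimension than $X$, so the recursion is finite. By induction, $\mathrm{Zoom}_j(c,a)$ plays only in $X\cap B(c,4a)$. Every call to Combine involves at most $e^\Lambda$ algorithms and uses diameter bound $8a$. Phases and blocks depend only on the requests, and Combine is the only source of randomness.

### 3.2 Solving CGS using the framework

The full algorithm stays at $0$ until the first round $t$ with $f_t(0)>0$. It then runs $\mathrm{Rescale}(\mathbb R^d,0,a_0)$ with $a_0=\inf_y\{f_t(y)+D(y,0)\}$.

**Theorem 3.1.** *Suppose that $\kappa$ and $\sigma$ are finite and every hitting cost is $s$-convex. Let $q=\max\{\sigma,\lceil1/s\rceil\}$. In every norm on $\mathbb R^d$, there is a randomized algorithm for CGS with*
$$
\mathbb E[\mathrm{ALG}]\le O\big(\kappa\,d^5q^3\log^3(2dq)\big)\cdot\mathrm{OPT}.
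$$
*In the Euclidean norm, $d^5$ may be replaced by $d^{4.5}$. There is also a deterministic algorithm with ratio $\kappa\cdot2^{O(d^2q^2\log^2(2dq))}$.*

*Proof sketch.* Let $K_k$ be the ratio in dimension $k$. Within a phase, Zoom tracks a cheap path to within a very small ball (Lemma A.5). One of the two witnesses is far from this ball. Projecting the path from that witness onto a hyperplane tangent to the ball raises its cost by a factor $1+O(\varepsilon)$, plus a negligible error (Lemma A.4). Pin can therefore compete with the path using algorithms of dimension $k-1$.

If witnesses cease to exist, all cheap paths are close together and Rescale contracts. A path left behind by a contraction has paid $1/\varepsilon$ times the budget $\theta a$ of the phase. Losing track of it thus costs only another factor $1+O(\varepsilon)$ (Lemma A.6). Altogether $K_k\le(1+21\varepsilon)K_{k-1}+\mathrm{poly}(d,q)$, and $\varepsilon=1/(100d)$ gives the result. The full proof is in Appendices A.1–A.4. ∎

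The theorem also covers switching costs that are comparable to some $\psi(\|\cdot\|)$. For instance, the per-coordinate cost $\sum_i\psi(|u_i|)$ is within a factor $d$ of $\psi(\|u\|_\infty)$. In particular, the $\ell_p$ metrics $\sum_i|u_i|^p$ with $p<1$ admit polynomial ratios. For convex costs and linear $\psi$, Sellke's bound [17] remains the better one.

## 4 Lower Bounds

We first show that both conditions on $\psi$ are necessary.

**Theorem 4.1.** *In every norm and dimension, any randomized algorithm for convex body chasing with switching cost $\psi$ has ratio at least $\kappa/4$ and at least $\frac18\lfloor(\sigma-1)/2\rfloor$. In the Euclidean norm it also has ratio at least $\sqrt d/(8\kappa)$.*

*Proof sketch.* If $\kappa$ is large, the offline player walks slowly to a point that the online player must reach in one jump. If $\sigma$ is large, each of $\Omega(\sigma)$ steps of a search on a line costs about as much as the whole offline move. The last bound uses the hypercube instance of [10]. The full proof is in Appendix A.5. ∎

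The first obstruction is already familiar for quadratic switching costs [11]. Theorem 3.1 shows that these two are the only obstructions.

**Corollary 4.2.** *Convex bodies and functions can be chased with a finite ratio under $\psi$ if and only if $\kappa<\infty$ and $\sigma<\infty$. This holds in every norm, for both deterministic and randomized algorithms. In the Euclidean norm, the optimal randomized ratio $R$ satisfies*
$$
\Omega\big((d\kappa\sigma)^{1/6}\big)\le R\le O\big((d\kappa\sigma)^5\big).
$$

*Proof.* Apply Theorem 3.1 with $s=1$, together with Theorem 4.1. Since $R\ge1$, the latter gives $\kappa=O(R)$, $\sigma=O(R)$ and $d=O(\kappa^2R^2)=O(R^4)$. ∎

Our last result shows that the polynomial bound requires randomization.

**Theorem 4.3.** *Let $\psi(t)=t^p$ with $0<p<1$. Every deterministic algorithm for convex body chasing in Euclidean $\mathbb R^d$ has ratio at least $2^{(1-p)(d-1)}$.*

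*Proof sketch.* Add one coordinate $h\in[-\frac12,\frac12]$ to a hard instance. Play tiny copies of that instance whose size grows linearly from one end of the interval to the other, with the large end nearer the player. The player pays about $2^{-p}$ of the full-size cost, or more. Two offline players, one at each end, together pay for one full-size copy. The ratio therefore grows by a factor close to $2^{1-p}$. The full proof is in Appendix A.6. ∎

## 5 Conclusion

We characterized the switching costs $\psi(\|\cdot\|)$ under which convex requests can be chased. Whenever a finite ratio is possible, a randomized algorithm achieves one that is polynomial in the dimension, and this extends to $s$-convex hitting costs. For concave powers, deterministic algorithms are exponentially worse.

Several questions remain. Our exponents are unlikely to be tight, and the algorithm simulates exponentially many subroutines, so it is not efficient. The bound degrades as $s\to0$ and does not cover general quasiconvex costs. It also does not cover switching costs whose exponents differ between coordinates. Finally, it would be interesting to add the deadline constraint of [12] to this model.

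## Appendix A: Proofs

Appendices A.1–A.4 prove Theorem 3.1. Appendix A.5 proves Theorem 4.1, and Appendix A.6 proves Theorem 4.3.

### A.1 Reduction to a concave function of the Euclidean norm

**Lemma A.1.** *Suppose $\kappa,\sigma<\infty$. At the cost of a factor $2\kappa\sqrt d$ in the ratio, we may assume that the norm is Euclidean and that $\psi$ is a concave increasing bijection of $[0,\infty)$ with $\psi(2^{-\sigma}t)\le\psi(t)/2$. The factor is $2\kappa$ if the norm is already Euclidean.*

*Proof.* For $t,u>0$ we have
$$
\psi(u)\le\psi(\lceil u/t\rceil t)\le\kappa\,(1+u/t)\,\psi(t).
$$
The right side is affine in $u$, so the least concave majorant $\hat\psi$ of $\psi$ satisfies $\psi\le\hat\psi\le2\kappa\psi$ on $(0,\infty)$. Since $\sigma<\infty$, $\psi(t)$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. Hence $\hat\psi(0)=0$ and $\hat\psi$ is an increasing bijection.

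The function $u\mapsto\hat\psi(2^\sigma u)/2$ is a concave majorant of $\psi$, so it is at least $\hat\psi$. This is the halving property for $\hat\psi$.

By John's theorem there is a Euclidean norm with $|x|\le\|x\|\le\sqrt d\,|x|$. Then $\psi(\|x\|)\le\sqrt d\,\hat\psi(|x|)$ and $\hat\psi(|x|)\le2\kappa\,\psi(\|x\|)$. ∎

Under this assumption $\psi$ is subadditive and $r=\psi^{-1}$ is convex. For $\lambda\in[0,1]$ we have
$$
\psi(t/\lambda)\le\psi(t)/\lambda\ \ (\lambda>0),\qquad r(\lambda a)\le\lambda\, r(a),\qquad r(a/2)\ge2^{-q}r(a).
$$
By the last inequality and the usual volume bound, the set $\mathcal N$ in Algorithm 2 has at most $(3\cdot8^q)^d\le e^\Lambda$ points.

### A.2 Combining algorithms

In Appendices A.2 and A.3, the cost of a subroutine on $I$ means $J_I$ of its path, so its first move is free.

**Lemma A.2.** *Suppose $N$ randomized online algorithms play in a set of $D$-diameter at most $\Delta$, and the least of their expected costs is $L^*$. For $\gamma\in(0,1]$, there is an online algorithm, Combine, that plays only their points and has expected cost at most $(1+\gamma)L^*+(2\Delta/\gamma)\ln N$.*

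*Proof.* Assume $L^*<\infty$. Let $g_t(i)\in[0,\infty]$ be the expected cost of algorithm $i$ in round $t$, which is determined by $f_1,\dots,f_t$. With $\lambda=\gamma/\Delta$, define
$$
w_t(i)=e^{-\lambda\sum_{u\le t}g_u(i)},\qquad Z_t=\sum_iw_t(i),\qquad \pi_t=w_t/Z_t,\qquad \delta_t=\ln(Z_{t-1}/Z_t).
$$
In round $t$, follow an algorithm $i_t\sim\pi_t$. Couple $i_t$ maximally with $i_{t-1}$, using coins independent of the $N$ algorithms.

We have $\mathbb E_{\pi_t}[e^{\lambda g_t(i)}]\le e^{\delta_t}$, so Jensen's inequality gives $\mathbb E_{\pi_t}[g_t(i)]\le\delta_t/\lambda$. Both $\pi_t(i)$ and $\pi_{t-1}(i)$ are at least $w_t(i)/Z_{t-1}$. Hence $\Pr[i_t\ne i_{t-1}]\le1-e^{-\delta_t}\le\delta_t$, and each such change adds at most $\Delta$. Since $\sum_t\delta_t\le\lambda L^*+\ln N$, the expected cost is at most $(1/\lambda+\Delta)(\lambda L^*+\ln N)$, which implies the claim. ∎

### A.3 Competitive results for Pin, Zoom and Rescale

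Define
$$
K_0=2,\qquad K_k=(1+21\varepsilon)K_{k-1}+1250\,nH+45H/\theta .
$$
Since $(1+21\varepsilon)^d\le e^{0.21}$, we have $K_k\le M\le2^\ell$ for all $k\le d$.

**Proposition A.3.** *Let $X$ be convex with $1\le\dim X\le k$. Let $z_0,\dots,z_T$ be a path in $X$ with $D(z_0,x)\le a_0/4$, and put*
$$
J=\sum_{t=1}^T\big[f_t(z_t)+D(z_t,z_{t-1})\big].
$$
*Then $\mathrm{Rescale}(X,x,a_0)$ has expected cost at most $K_kJ+10Ha_0$, including its first move from $x$.*

Taking $z_0=z_1$ gives the form used in the induction. If $\dim Y\le k$, then for every path $z$ in $Y$,
$$
\mathbb E[\text{cost of }\mathrm{Chase}(Y,b)\text{ on }I]\le K_kJ_I(z)+40Hb. \tag{1}
$$
Inequality (1) is trivial for $k=0$. We assume it for $k-1$ and prove the proposition for $k$.

For the next two lemmas, fix a witness pair $y,y'$ at scale $\bar a$ on an interval $I^*$. For $I\subseteq I^*$, let
$$
e(I)=2^{-\ell}\big(J_I(y)+J_I(y')\big).
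$$
The sum of $e$ over disjoint subintervals of $I$ is at most $e(I)$.

**Lemma A.4 (Pin).** *Let $a=4^{-n}\bar a$, $c\in X$ and $I\subseteq I^*$. For every path $z$ in $X\cap B(c,a)$, there are a net vector $v$ and a path $\tilde z$ in $X_v$ with*
$$
J_I(\tilde z)\le(1+5\varepsilon)\big(J_I(z)+e(I)\big).
$$

*Proof.* One of the witnesses, say $y$, starts at a point $y^0$ with $D(y^0,c)>\bar a/32$. Put $L=|y^0-c|\ge r(\bar a/32)$ and $\rho=r(a)$. Since $y$ costs less than $\alpha\bar a/32$,
$$
|y_t-y^0|\le r(\alpha\bar a/32)\le\alpha L .
$$
Also $\rho\le32\cdot4^{-n}L\le\alpha L$, because $2^{-n}\le2^{-\ell}\le1/M\le\alpha$.

Choose a net vector $v$ within $\alpha$ of $(y^0-c)/L$, and let $u_t=y_t-z_t$. Then $|u_t/L-v|\le3\alpha\le0.3$. So $\langle v,u_t\rangle\ge0.7L$, and the angle $\phi_t$ between $u_t$ and $v$ satisfies
$$
\sec\phi_t\le(1-9\varepsilon)^{-1/2}\le1+5\varepsilon .
$$

Define
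$$
\eta_t=\frac{\rho-\langle v,z_t-c\rangle}{\langle v,u_t\rangle},\qquad \tilde z_t=(1-\eta_t)z_t+\eta_ty_t .
$$
Then $0\le\eta_t\le3\rho/L\le96\cdot4^{-n}\le2^{-q\ell}$. The point $\tilde z_t$ lies in $X$ and satisfies $\langle v,\tilde z_t-c\rangle=\rho$. Moreover $|\tilde z_t-c|\le\rho+2\rho\sec\phi_t\le4\rho$, so $D(\tilde z_t,c)\le4a$. Thus $\tilde z_t\in X_v$.

For the hitting cost, $s$-convexity and $s\ge1/q$ give
$$
f_t(\tilde z_t)\le f_t(z_t)+2^{-\ell}f_t(y_t).
$$

For the switching cost, let $h=(1-\eta_t)(z_t-z_{t-1})+\eta_t(y_t-y_{t-1})$. Then
$$
\tilde z_t-\tilde z_{t-1}=h+(\eta_t-\eta_{t-1})u_{t-1},
$$
and this vector is orthogonal to $v$. It is therefore the projection of $h$ onto $v^\perp$ along $u_{t-1}$, a linear map of norm at most $\sec\phi_{t-1}$. Using subadditivity and $\psi(2^{-q\ell}t)\le2^{-\ell}\psi(t)$, we get
$$
D(\tilde z_t,\tilde z_{t-1})\le(1+5\varepsilon)\big(D(z_t,z_{t-1})+2^{-\ell}D(y_t,y_{t-1})\big).
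$$
Summing over $I$ proves the lemma. ∎

**Lemma A.5 (Zoom).** *Let $A=(1+8\varepsilon)K_{k-1}+1100\,nH$. For every $c\in X$ and every path $z$ in $X\cap B(c,\bar a)$, the expected cost of $\mathrm{Zoom}_0(c,\bar a)$ on $I^*$ is at most $A\,(J_{I^*}(z)+e(I^*))+3H\bar a$.*

*Proof.* Define
$$
A_n=(1+\gamma)(1+5\varepsilon)K_{k-1},\qquad C_n=641H,
$$
$$
C_j=\tfrac12C_{j+1}+H,\qquad A_j=(1+\gamma)A_{j+1}+16C_j .
$$
We show by downward induction on $j$ that, for $a=4^{-j}\bar a$, every $c\in X$, every $I\subseteq I^*$ and every path $z$ in $Y=X\cap B(c,a)$,
$$
\mathbb E[\text{cost of }\mathrm{Zoom}_j(c,a)\text{ on }I]\le A_j\big(J_I(z)+e(I)\big)+C_ja. \tag{2}
$$

For $j=n$, apply (1) with $b=8a$ to the path $\tilde z$ of Lemma A.4, and then apply Lemma A.2. The additive term is at most $(1+\gamma)\,320Ha+16\Lambda a/\gamma\le641Ha$.

Now let $j<n$, and consider a block $I'$ with $m_Y(I')<a/8$. Any path in $Y$ of cost less than $a/8$ stays within $a/8$ of its first point. It therefore stays in $B(c',a/4)$ for some $c'\in\mathcal N$. We apply (2) at level $j+1$ to such paths, then Lemma A.2, and add $8a$ for the move into the block. The block costs at most
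$$
(1+\gamma)A_{j+1}\big(m_Y(I')+e(I')\big)+\Big(\tfrac12C_{j+1}+\tfrac{16\Lambda}\gamma+8\Big)a .
$$
The last term equals $C_ja$. A block served directly obeys the same bound, since $A_{j+1}\ge2$.

The values $m_Y(I')$ sum to at most $J_I(z)$. The union of any two consecutive blocks has $m_Y\ge a/8$, so there are at most $1+16J_I(z)/a$ blocks. Summing over blocks gives (2).

Finally, $C_j\le2H+641H\cdot2^{j-n}$. As $n\ge10$, this gives $C_0\le3H$ and $\sum_{j<n}C_j\le67nH$. Since $(1+\gamma)^{n+1}\le1+2\varepsilon$,
$$
A_0\le(1+2\varepsilon)\big((1+5\varepsilon)K_{k-1}+1072\,nH\big)\le A. \qquad\blacksquare
$$

We now analyze the phases of Rescale, assuming $J<\infty$. Then only finitely many expansions occur at each round. A phase is an *expansion*, a *contraction*, or the *last phase*, which is unfinished and possibly empty.

Let $x_P$ and $a_P$ be the center and scale of a phase $P$. Let $m_P$ be the value of $m_{X\cap B(x_P,a_P)}$ on the rounds of $P$ served by Zoom, with $m_P=0$ if there are none. By the expansion test, $m_P<\theta a_P$.

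**Lemma A.6 (Rescale).** *We have*
$$
\sum_Pm_P\le(1+12\varepsilon)J\qquad\text{and}\qquad\sum_Pa_P\le2a_0+9J/\theta .
$$

*Proof.* The *span* of a phase consists of the rounds it serves, together with the round that triggers it if it is an expansion. Call $P$ *covered* if $z$ stays in $B(x_P,a_P)$ throughout the span.

*Good and bad contractions.* Call a contraction *bad* if $z$ costs at least $\alpha a_P/32=\theta a_P/\varepsilon$ on its rounds, and *good* otherwise. The scales of bad contractions sum to at most $\varepsilon J/\theta$.

In a good contraction, $z$ and the chosen path $w$ both cost less than $\alpha a_P/32$. They are not a witness pair, so they start within $a_P/16$ of each other. At the final round $t$, therefore,
$$
D(z_t,w_t)\le\alpha a_P/32+a_P/16+\theta a_P\le a_P/8,
$$
which is one quarter of the new scale.

*Uncovered phases.* Cut the list of phases after each good contraction, obtaining *segments*. A segment begins with some scale $a'$ and with $z$ within $a'/4$ of the center. For the first segment this is the hypothesis on $z_0$.

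Fix a segment. Let $\mu$ be the switching cost of $z$ on the rounds it serves, and let $\beta$ be the total scale of its bad contractions. A contraction moves the center by at most $a_P$ and reduces the scale by $a_P/2$. So for every phase $P$ of the segment and every round $t$ in its span,
$$
D(z_t,x_P)\le a'/4+\mu+\beta,\qquad a'\le a_P+\beta/2 .
$$
If $P$ is uncovered, then $a_P<a_P/4+\mu+9\beta/8$, and so $a_P\le2(\mu+\beta)$.

A bad contraction and the run of expansions just before it have total scale at most twice that of the contraction. Together these phases contribute at most $2\beta$. The remaining phases of the segment have doubling scales, so the uncovered ones among them contribute at most $4(\mu+\beta)$. Summing over segments and using $\theta\le\varepsilon$,
$$
\sum_{P\text{ uncovered}}a_P\le6\,(1+\varepsilon/\theta)J\le12\varepsilon J/\theta. \tag{3}
$$

*First inequality.* For a covered phase, $m_P$ is at most the cost of $z$ on the rounds that the phase serves. These rounds are disjoint for different phases. For uncovered phases, use $m_P<\theta a_P$ and (3).

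*Second inequality.* On the span of a covered expansion, $z$ costs at least $\theta a_P$. Within a maximal run of expansions, the covered ones have total scale at most twice the largest of them. Spans from different runs are disjoint, because the contraction between two runs serves the round that ended the earlier run. So covered expansions have total scale at most $2J/\theta$. By (3), all expansions have total scale $E\le3J/\theta$.

Let $S$ be the total scale of the contractions. The last phase has scale $a_0+E-S/2$. Hence
$$
\sum_Pa_P\le E+S+2\,(a_0+E-S/2)=2a_0+3E\le2a_0+9J/\theta. \qquad\blacksquare
$$

*Proof of Proposition A.3.* Consider a phase $P$ of scale $a$. If Zoom serves any of its rounds, the test at the last such round shows that these rounds have a witness pair. For this pair $e\le2^{-\ell}a$, and $A\le K_k\le2^\ell$. Lemma A.5 therefore bounds the expected cost of these rounds by $Am_P+a+3Ha$.

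By the triangle inequality, we may charge the algorithm as if it visited the current center between phases. Leaving the center costs at most $4a$. Returning to it, or serving the final round of a contraction, costs at most $6a$. Since $H\ge8$, the phase costs at most $Am_P+5Ha$. By Lemma A.6, the total is at most
$$
\big((1+12\varepsilon)A+45H/\theta\big)J+10Ha_0\le K_kJ+10Ha_0. \qquad\blacksquare
$$

### A.4 Proof of Theorem 3.1

Assume $\mathrm{OPT}<\infty$. The algorithm pays nothing before the first round with $f_t(0)>0$. At that round, lower semicontinuity gives $a_0>0$, and the triangle inequality gives $a_0\le\mathrm{OPT}$.

Apply Proposition A.3 from this round onward to any offline path, with $z_0=0$. The triangle inequality shows that $J$ is at most the total cost of that path. Hence
$$
\mathbb E[\mathrm{ALG}]\le(K_d+10H)\,\mathrm{OPT}\le2M\cdot\mathrm{OPT}.
$$
We have $\Lambda=O(dq\ell)$, $H=O(d^2q^2\ell^2)$ and $1/\theta=O(d^{1.5})$. Thus $M=O(d^{4.5}q^3\ell^3)$, and Lemma A.1 gives the randomized bounds.

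For the deterministic bound, replace Combine by the standard doubling rule. In stage $i=0,1,\dots$, go through the $N$ algorithms in order. Follow each one for as long as its total cost, including the current round, is at most $2^i\Delta$. Stage $i$ costs at most $2N\cdot2^i\Delta$, and the last stage has $2^i\Delta\le\max\{\Delta,2L^*\}$. The total is therefore at most $8N(L^*+\Delta)$.

Lemmas A.4 and A.6 do not involve Combine and are unchanged. Repeat the other two arguments with the new combining bound, and in the proof of Proposition A.3 use only $e\le a$. Each application of Pin, Zoom or Rescale then multiplies the larger of the multiplicative and additive constants by $O(e^\Lambda/\theta)$. The recursion has depth at most $d(n+2)$, so the ratio is $2^{O(dn\Lambda)}=2^{O(d^2q^2\ell^2)}$, before the factor lost in Lemma A.1. ∎

### A.5 Proof of Theorem 4.1

Each construction below is a random list of requests ending with $\{0\}$. Starting from $0$, every online algorithm pays at least some amount $U$ in expectation, while an offline path always pays at most some amount $V$. Repeating the list independently removes any additive constant, so the ratio is at least $U/V$. Let $\mathbf e$ be a unit vector.

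*The bound in $\kappa$.* Fix $t>0$ and $m\in\mathbb N$. Request $\mathbb R^d$ for $m-1$ rounds, and then request $\{t\mathbf e\}$ or $\{-t\mathbf e\}$ uniformly at random. Request $\mathbb R^d$ for $m-1$ more rounds, and then $\{0\}$. Every point is at distance at least $t$ from one of $\pm t\mathbf e$, so we can take $U=\psi(t)/2$. Moving in equal steps gives $V=2m\psi(t/m)$. Taking the supremum over $t$ and $m$ gives $\kappa/4$.

*The bound in $\sigma$.* For an integer $m<\sigma$, choose $t$ with $\psi(2^{-m}t)>\psi(t)/2$. Let $I_0=[-t\mathbf e,t\mathbf e]$. For $j=1,\dots,\lfloor m/2\rfloor$, request a uniformly random outer third $I_j$ of $I_{j-1}$. Then request $\{0\}$.

The two candidates for $I_j$ are at distance $2t\cdot3^{-j}$. With probability at least $1/2$, the player therefore moves at least $t\cdot3^{-j}\ge2^{-m}t$. So we can take $U=\lfloor m/2\rfloor\psi(t)/4$. Going directly to the last interval and back gives $V=2\psi(t)$.

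*The bound in $d$.* Choose independent random signs $\xi_1,\dots,\xi_d$. For $i=1,\dots,d$, request $\{x:x_1=\xi_1,\dots,x_i=\xi_i\}$, and then request $\{0\}$. Here $U=d\,\psi(1)/2$ and $V=2\psi(\sqrt d)\le4\kappa\sqrt d\,\psi(1)$. ∎

### A.6 Proof of Theorem 4.3

An *episode of ratio $R$* in $\mathbb R^k$ is an adaptive strategy with constants $N$ and $c>0$ that has the following properties against any player starting at $0$.

- It issues at most $N$ requests, each a nonempty compact convex subset of the unit ball, and the last is $\{0\}$.
- The player's cost is at least $c$, and at least $R$ times the offline optimum.

Repeating an episode shows that no deterministic algorithm has ratio below $R$. For $k=1$, the requests $\{1\},\{0\}$ form an episode of ratio $1$. It suffices to turn an episode of ratio $R$ in $\mathbb R^k$ into episodes in $\mathbb R^{k+1}$ with ratio arbitrarily close to $2^{1-p}R$.

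*Construction.* Write points as $x=(h,v)\in\mathbb R\times\mathbb R^k$. Fix a small $\zeta>0$, and then $\tau\in(0,\frac12]$ small enough that
$$
\zeta^p\ge R\,(N+1)(2\tau)^p .
$$
Let $a_\pm(h)=\frac12\pm h$. For a request $K\subseteq\mathbb R^k$, define
$$
K^\pm=\big\{(h,\ \tau a_\pm(h)\,u):\ |h|\le\tfrac12,\ u\in K\big\}.
$$
This is the convex hull of the point $(\mp\frac12,0)$ and the set $\{\pm\frac12\}\times\tau K$. It lies in the unit ball. Both $\{0\}^+$ and $\{0\}^-$ equal the segment $\Sigma=[-\frac12,\frac12]\times\{0\}$.

The new episode requests $\Sigma$, runs $m$ stages, and finally requests $\{0\}$. Each stage starts with the player on $\Sigma$. Choose the sign for which $a=a_\pm(h)\ge\frac12$ at the player's position. Run the old episode against the virtual player $u=v/(\tau a(h))$, issuing $K^\pm$ in place of each request $K$. If some response has $a(h)<\frac12-\zeta$, *abort* the stage and request $\Sigma$.

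*Cost of a stage.* We compare the player with two offline paths, which keep $h=\frac12$ and $h=-\frac12$ respectively. In each stage, the path with $a=0$ does not move. The other faces the requests of the old episode scaled by $\tau$. Put
$$
\lambda=\Big(\frac{\tau(\frac12-\zeta)}{1+\tau}\Big)^p,\qquad R'=\frac{\lambda R}{\tau^p}\le R .
$$

Consider a stage that is not aborted. Consecutive positions $x,x'$, with corresponding values $a,a'$ and $u,u'$, satisfy
$$
v'-v=\tau a'(u'-u)+\tau(a'-a)u .
$$
Since $|u|\le1$, we obtain $\tau(\frac12-\zeta)|u'-u|\le(1+\tau)|x'-x|$. The player thus pays at least $\lambda$ times the virtual player's cost. The two offline paths together pay $\tau^p$ times the optimum of the old episode. So the player pays at least $\lambda c$, and at least $R'$ times their combined cost.

In an aborted stage, $h$ changes by more than $\zeta$, so the player pays at least $\zeta^p$ by subadditivity. The offline paths together pay at most $(N+1)(2\tau)^p$. By the choice of $\tau$, the player again pays at least $R'$ times their combined cost.

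*Cost of the episode.* Let $S\ge m\min\{\lambda c,\zeta^p\}$ be the player's total cost in the $m$ stages. Each offline path pays at most $2$ for its first and last moves. The cheaper of the two therefore gives
$$
\mathrm{OPT}\le\frac{S}{2R'}+2 .
$$
As $m\to\infty$, the ratio guaranteed by the new episode approaches $2R'$. As $\zeta,\tau\to0$, we have $2R'\to2^{1-p}R$. Induction on the dimension completes the proof. ∎
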